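\documentclass[11pt, a4paper, leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*)}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
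\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Calabi--Yau varieties without stability conditions]{Non-compact Calabi--Yau varieties without stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We show that the total space of an ample and globally generated line bundle on a smooth projective variety of dimension at least two has no Bridgeland stability condition on its compactly supported derived category.
    This gives smooth quasi-projective Calabi--Yau varieties without stability conditions in every dimension at least three.
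    We also prove that the canonical bundle of a smooth projective surface carries a geometric stability condition if and only if the surface is not of general type.
\end{abstract}

\maketitle
\raggedbottom

Every smooth projective variety carries a Bridgeland stability condition, by a recent theorem of Li \cite{Li26}.
For a quasi-projective variety $X$, the corresponding existence problem concerns the category $\Db_c(X)$ of complexes with proper support, or its subcategory $\Db_Y(X)$ of complexes supported on a fixed projective subvariety $Y$.
The basic example is the Calabi--Yau variety $X=\Tot(K_Y)$ with its zero section, studied for $Y=\PP^2$ in \cite{Bri06,BM11}.
Li, Liu, Liu, Macr\`i, Perry, Stellari and Zhao \cite[Theorem~1.6]{LLL26} construct stability conditions on $\Db_Y(\Tot(\cE))$ whenever $\cE^\vee$ is globally generated or is an ample line bundle.
This covers $\Tot(K_Y)$ when $Y$ is Fano or Calabi--Yau.
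It leaves open whether such a negativity assumption is needed, and in particular what happens over a surface of general type, where sheaves on $\Tot(K_Y)$ are the subject of Vafa--Witten theory \cite{TT20}.

In this paper, we show that the existence problem has a negative answer.

\begin{theorem}\label{thm:main}
    Let $Y$ be a smooth projective variety of dimension $n\geq 2$, let $L$ be an ample and globally generated line bundle on $Y$, and let $X=\Tot(L)$.
    Then neither $\Db_Y(X)$ nor $\Db_c(X)$ admits a stability condition.
\end{theorem}

The stability conditions excluded here need not be numerical or geometric, and need not satisfy the support property.
Together with \cite[Theorem~1.6]{LLL26}, the theorem shows that $\Db_Y(\Tot(L^{d}))$ has a stability condition if and only if $d\leq 0$.
Thus, for a smooth complete intersection $Y$ of dimension at least two, $\Db_Y(\Tot(K_Y))$ has a stability condition if and only if $Y$ is not of general type.
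For instance, the canonical bundle of a quintic surface is a simply connected Calabi--Yau threefold with no stability condition.
The bound $n\geq2$ is sharp, since slope stability is a stability condition when $Y$ is a curve.

Over a surface we can treat all line bundles.
We call a stability condition \emph{geometric} if every skyscraper sheaf $\cO_x$ in the category is stable.

\begin{theorem}\label{thm:surface}
    Let $L$ be a line bundle on a smooth projective surface $Y$, let $X=\Tot(L)$, and let $\cD$ be $\Db_Y(X)$ or $\Db_c(X)$.
    \begin{enumerate}
        \item The category $\cD$ admits a geometric stability condition if and only if $L$ is not big. For $L=K_Y$, this happens if and only if $Y$ is not of general type.
        \item If $Y$ contains no rational curve, and $h^1(\cO_Y)\geq1$ or $h^0(L)\geq2$, then every stability condition on $\cD$ is geometric.
    \end{enumerate}
\end{theorem}

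The same obstruction occurs on varieties with trivial tangent bundle, and on holomorphic symplectic varieties.

\begin{theorem}\label{thm:abelian}
    Let $B$ be an abelian threefold, and let $X$ be either $B\setminus\{0\}$ or the cotangent bundle of the blow-up of $B$ at $0$.
    Then $\Db_c(X)$ admits no stability condition.
\end{theorem}

The proof of Theorem~\ref{thm:main} has two parts.
First, we use the symmetries of an object to confine the supports of its stable factors.
On projective varieties this idea goes back to Polishchuk's theorem on connected group actions \cite[Theorem~3.5.1]{Pol07}.
It was used by Fu, Li and Zhao \cite{FLZ22} to prove the stability of skyscraper sheaves, and in \cite{LMPSZ25,Che25} to restrict stability conditions to Albanese fibers.
The translations of $\Tot(L)$ do not preserve $\Db_Y(X)$, so we prove an infinitesimal version.
It shows that skyscraper sheaves are stable, and reduces the problem to a surface in $Y$.

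Second, we study the Higgs bundles $L^{a+1}\oplus\dots\oplus L^b$ on this surface.
Such bundles are familiar from Vafa--Witten theory \cite{TT20}, and they violate the Bogomolov inequality.
We show that for $a\ll0$ they must jump from one shift of the heart to the next as $b$ increases by one.
The jump requires a mass of order $b^3$, while the added line bundle has mass $O(b^2)$.

\begin{remark}
    We do not know whether non-geometric stability conditions can exist for a big line bundle on a surface that is covered by neither Theorem~\ref{thm:main} nor Theorem~\ref{thm:surface}(2).
    An example is the canonical bundle of a surface of general type with $p_g=q=0$.
\end{remark}

We work over $\CC$.
From now on, $X$ is a smooth quasi-projective variety, and $\cD$ is either $\Db_c(X)$ or $\Db_Y(X)$ for a projective subvariety $Y\subset X$.
Supports are set-theoretic unless stated otherwise, and $\pi$ denotes the projection of a vector bundle to its base.
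A \emph{stability condition} is a pair $\sigma=(\cP,Z)$ as in \cite[Definition~1.1]{Bri07}, with $Z\colon K_0(\cD)\to\CC$, such that each abelian category $\cP(\phi)$ has finite length.
The last requirement follows from local finiteness, and hence from the support property.
The stability conditions that we construct do satisfy the support property, and all their skyscraper sheaves have the same phase.

\section*{Proof of Theorem~\ref{thm:main}}

Fix a stability condition $\sigma=(\cP,Z)$ on $\cD$, and write $\cA=\cP((0,1])$.
We start by locating the stable factors of an object.

\begin{definition}
    The \emph{stable factors} of $E\in\cD$ are the Jordan--H\"older factors of its Harder--Narasimhan (HN) factors.
    We denote by $\Sigma(E)$ the union of their supports.
    It is a projective subset of $X$ containing $\Supp E$.
\end{definition}

\begin{lemma}\label{lem:connected}
    Every connected component of $\Sigma(E)$ meets $\Supp E$.
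    If $\Sigma(\cO_x)$ is finite, then $\cO_x$ is stable.
\end{lemma}

\begin{proof}
    Let $\Sigma'$ be a connected component of $\Sigma(E)$.
    On objects supported on $\Sigma(E)$, taking the direct summand supported on $\Sigma'$ is an exact functor that preserves each $\cP(\phi)$.
    It does not kill all stable factors of $E$, so it sends the HN filtration of $E$ to the HN filtration of a nonzero object.
    Hence $\Sigma'$ meets $\Supp E$.

    If $\Sigma(\cO_x)$ is finite, it is therefore $\{x\}$.
    Let $A$ be a stable factor of $\cO_x$, with lowest and highest cohomology sheaves in degrees $j\leq j'$.
    A surjection $\cH^{j'}(A)\to\cO_x$ and an injection $\cO_x\to\cH^j(A)$ give a composition
    \[
        A\to\cO_x[-j']\to A[j-j']
    \]
    which is nonzero on cohomology.
    As $A$ is stable, $j=j'$ and the composition is an isomorphism.
    Thus $A$ is a shift of $\cO_x$.
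\end{proof}

Let $U\subset X$ be open, and let $\xi$ be an element of $H^0(U,T_U)$ or of $H^1(U,\cO_U)$.
Put $R_N=\CC[t]/(t^N)$.
We define exact endofunctors $\Phi_N$ of $\Coh(U)$ as follows.
If $\xi$ is a vector field, then $\Phi_N(F)=F\otimes_\CC R_N$, on which a function $f$ acts as $\sum_j t^j\xi^j(f)/j!$.
If $\xi$ is the class of a cocycle $(\xi_{\alpha\beta})$, then $\Phi_N(F)=F\otimes_{\cO_U}\cU_N$, where $\cU_N$ is the invertible $(\cO_U\otimes R_N)$-module with transition functions $\exp(t\xi_{\alpha\beta})$.
In both cases $\Phi_N$ preserves supports, and
\begin{equation}\label{eq:filtration}
    \Phi_1=\id, \qquad t^j\Phi_N/t^{j+k}\Phi_N\simeq\Phi_k \quad\text{for } j+k\leq N.
\end{equation}
In particular, $\Phi_N$ acts on $\Db_V(U)=\Db_V(X)$ for every projective subset $V\subset U$.

\begin{lemma}\label{lem:invariance}
    Let $E\in\cD$ satisfy $\Sigma(E)\subset U$ and $\Phi_N(E)\simeq E^{\oplus N}$ for all $N$.
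    Then $\Phi_2(A)\simeq A^{\oplus2}$ for every stable factor $A$ of $E$.
\end{lemma}

\begin{proof}
    By \eqref{eq:filtration}, the functor $\Phi_N$ sends an object supported on $\Sigma(E)$ to an iterated self-extension of that object, so it preserves semistability and phases.
    Uniqueness of HN filtrations gives $\Phi_N(E')\simeq (E')^{\oplus N}$ for each HN factor $E'\in\cP(\phi)$ of $E$.
    If $A$ is a Jordan--H\"older factor of $E'$, then $\Phi_N(A)$ is a subquotient of $(E')^{\oplus N}$ in $\cP(\phi)$.
    Its Loewy length is therefore at most that of $E'$, for all $N$.

    On the other hand, the objects $t^j\Phi_N(A)$ form a composition series of $\Phi_N(A)$, whose subquotients of length two are all isomorphic to $\Phi_2(A)$.
    Suppose that $\Phi_2(A)\not\simeq A^{\oplus2}$.
    For $j\leq N-2$, a simple subobject of $t^j\Phi_N(A)$ not contained in $t^{j+1}\Phi_N(A)$ would split one of these subquotients.
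    So the socle of $\Phi_N(A)$ is $t^{N-1}\Phi_N(A)$, with quotient $\Phi_{N-1}(A)$.
    By induction $\Phi_N(A)$ has Loewy length $N$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:support}
    Let $F\in\cD$ be a sheaf with scheme-theoretic support $V$.
    \begin{enumerate}
        \item Suppose that $X$ is the total space of a vector bundle, and let $s$ be a section of this bundle with zero scheme $Y_s$. If $V$ is a subscheme of $\pi^{-1}(Y_s)$, then $\Sigma(F)\subset\pi^{-1}(Y_s)$.
        \item Let $U\supset\Sigma(F)$ be open, and let $\xi\in H^1(U,\cO_U)$ restrict to zero on $V$. Then $\nu^*\xi=0$ for every morphism $\nu\colon C\to\Sigma(F)$ from a smooth connected projective curve.
        \item If $V$ is a subscheme of a fiber of a morphism $f\colon X\to B$ to an abelian variety, then $\Sigma(F)$ lies in the same fiber.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (1) Let $\xi$ be the vector field generating translation by $s$.
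    For any function $f$ and $j\geq1$, the function $\xi^j(f)$ lies in the ideal of $\pi^{-1}(Y_s)$, so $\Phi_N(F)=F^{\oplus N}$.
    Let $G$ be a cohomology sheaf of a stable factor of $F$, with annihilator $J$.
    Lemma~\ref{lem:invariance} gives $\Phi_2(G)\simeq G^{\oplus2}$.
    Thus $J$ annihilates $\Phi_2(G)$, which means that $\xi(J)\subset J$.
    The derivation $\xi$ is locally nilpotent over affine open subsets of the base, so $\Supp G$ is invariant under translation by $\CC s$.
    Being projective, it contains no affine line in a fiber of $\pi$, and hence lies over $Y_s$.

    (2) The module $\cU_N$ is trivial on $V$, so again $\Phi_N(F)\simeq F^{\oplus N}$.
    Choose a cohomology sheaf $G$ of a stable factor with $\nu(C)\subset\Supp G$.
    The quotient $G'$ of the underived pullback $\nu^*G$ by its torsion is a nonzero vector bundle.
    By Lemma~\ref{lem:invariance}, the middle term of
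    \[
        0\to G'\to G'\otimes\nu^*\cU_2\to G'\to0
    \]
    is isomorphic to $G'\oplus G'$.
    Applying $\Hom(G',-)$ and counting dimensions, we see that the sequence splits.
    Its class is $\id_{G'}\otimes\nu^*\xi$, whose trace is $\rk(G')\,\nu^*\xi$.
    Hence $\nu^*\xi=0$.

    (3) A nonconstant map $C\to B$ is nonzero on $H^1(B,\cO_B)$.
    By (2), the morphism $f$ contracts every curve in $\Sigma(F)$, so it is constant on each connected component.
    We conclude by Lemma~\ref{lem:connected}.
\end{proof}

We next introduce a variant of the mass of an object, for which the triangle inequality (compare \cite{Ike21}) is immediate.
For $\theta\in\frac12\ZZ$, let $\cH^0_\theta$ be the cohomology functor of the t-structure with heart $\cP((\theta,\theta+1])$.
If $E$ has HN factors $E_i$, we set
\[
    \ell_\theta(E)=\Im\bigl(e^{-\sqrt{-1}\pi\theta}Z(\cH^0_\theta(E))\bigr),
    \qquad
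    \|E\|=\sum_{\theta\in\frac12\ZZ}\ell_\theta(E)=\sum_i\bigl(|\Re Z(E_i)|+|\Im Z(E_i)|\bigr).
\]
Each $\ell_\theta$ is nonnegative, and additive on the corresponding heart.
By the long exact cohomology sequence, a distinguished triangle $E'\to E\to E''$ gives
\begin{equation}\label{eq:triangle}
    \ell_\theta(E)\leq\ell_\theta(E')+\ell_\theta(E''), \qquad \|E\|\leq\|E'\|+\|E''\|.
\end{equation}
Moreover, $\|\cdot\|$ is shift-invariant and additive on direct sums, and $|Z(E)|\leq\|E\|$.
We abbreviate $\ell=\ell_{1/2}$, so that $\ell(E)$ is the sum of $-\Re Z(E_i)$ over the factors with phase in $(\frac12,\frac32]$.
In particular,
\begin{equation}\label{eq:ell}
    \ell(E)\geq-\Re Z(E)\quad\text{for }E\in\cA, \qquad \ell(E)=0\quad\text{for }E\in\cA[-1].
\end{equation}

\begin{lemma}\label{lem:mass}
    Let $f\colon V\to X$ be a finite morphism from a smooth projective variety, with $f_*\cO_V\in\cD$.
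    There are a vector bundle $G$ on $V$ and a constant $\kappa$ such that
    \[
        \|f_*F\|\leq\kappa\dim H^*(V,G\otimes F) \quad\text{for all } F\in\Coh(V).
    \]
\end{lemma}

\begin{proof}
    Resolve the structure sheaf of the diagonal of $V\times V$ by exterior products $G_j\boxtimes G_j'$ of vector bundles.
    As $\Ext^{2\dim V+1}$ vanishes between sheaves on $V\times V$, it is a direct summand, in the derived category, of the complex formed by the terms with $j\leq2\dim V$.
    Therefore $F$ is a direct summand of an iterated extension of the objects $\mathrm{R}\Gamma(V,G_j\otimes F)\otimes G_j'[j]$ with $j\leq 2\dim V$.
    Take $G=\bigoplus G_j$ and $\kappa=\max\|f_*G_j'\|$ over these $j$.
\end{proof}

For numerical stability conditions on a projective variety, the next statement is \cite[Proposition~2.9]{FLZ22}.

\begin{lemma}\label{lem:phase}
    Let $V\subset X$ be a connected projective subset such that $\cO_x$ is a stable object of $\cD$ for every $x\in V$.
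    Then these objects all have the same central charge and the same phase.
\end{lemma}

\begin{proof}
    It is enough to compare the images of two points $p,q$ of a smooth connected projective curve $C$ under a finite map $\nu\colon C\to V$.
    By Lemma~\ref{lem:mass}, the quantity $\|\nu_*P\|$ is bounded for $P\in\Pic^0(C)$.
    So the homomorphism $P\mapsto Z(\nu_*P)-Z(\nu_*\cO_C)$ from $\Pic^0(C)$ to $\CC$ is bounded, and thus zero.
    Taking $P=\cO_C(p-q)$ gives $Z(\cO_{\nu(p)})=Z(\cO_{\nu(q)})$.

    After rotating and rescaling $\sigma$, we may assume that this number is $-1$ and that $\cO_{\nu(p)}$ has phase $1$.
    If $\cO_{\nu(q)}$ has a different phase, then $\ell(\nu_*\cO_{Np})=N$ and $\ell(\nu_*\cO_{Nq})=0$.
    But $\cO_{Np}$ and $\cO_{Nq}$ are both quotients of $\cO_C(Np)$ with kernel in $\Pic^0(C)$.
    By \eqref{eq:triangle}, the difference of the two values is bounded independently of $N$, a contradiction.
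\end{proof}

The following lemma adapts Bridgeland's description of geometric hearts \cite[Lemma~10.1]{Bri08}.
It involves only the dimension of the supports, and not that of $X$.

\begin{lemma}\label{lem:torsion}
    Let $F\in\cD$ be a sheaf such that $\dim\Sigma(F)\leq2$ and $\cO_x$ is stable of phase $1$ for all $x\in\Sigma(F)$.
    Then there is an exact sequence of sheaves
    \[
        0\to T\to F\to Q\to0
    \]
    such that $T\in\cA$, $Q\in\cA[-1]$, and $Q$ has no nonzero subsheaf of dimension at most one.
\end{lemma}

\begin{proof}
    Let $A\in\cA$ be a stable object supported on $\Sigma(F)$.
    We claim that $A$ has cohomology sheaves only in degrees $-1$ and $0$, and that $\cH^{-1}(A)$ has no nonzero subsheaf of dimension at most one.
    We may assume that $A$ is not a skyscraper sheaf.
    For $x\in\Sigma(F)$, stability gives
    \[
        \Hom(A,\cO_x[k])=0\quad\text{for }k<0, \qquad \Hom(\cO_x,A[k])=0\quad\text{for }k\leq0.
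    \]
    The first vanishing shows that $\cH^k(A)=0$ for $k>0$.
    Let $\cH^j(A)$ be the lowest nonzero cohomology sheaf, and let $\iota\colon V\to X$ be one of its associated subvarieties, of dimension $d\leq2$.
    Then $\cH^j(\iota^!A)=\mathcal{H}om(\cO_V,\cH^j(A))$ is supported on all of $V$.
    Near a general point $x\in V$, the variety $V$ is smooth and the cohomology sheaves of $\iota^!A$ are locally free.
    Hence
    \[
        \Hom(\cO_x,A[j+d])=\Hom_V(\cO_x,\iota^!A[j+d])\neq0.
    \]
    The second vanishing gives $j+d\geq1$, which proves the claim.

    The property in the claim is closed under extensions.
    An HN factor of $F$ of phase greater than $1$ would thus lie in negative degrees, and have no nonzero map to $F$.
    One of phase at most $-1$ would lie in positive degrees, and receive no nonzero map from $F$.
    Applying this to the first and last factors, we get $F\in\cP((-1,1])$.
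    The HN filtration now gives a triangle $T\to F\to Q$, with $T\in\cA$ in degrees $-1,0$ and $Q\in\cA[-1]$ in degrees $0,1$.
    The long exact sequence shows that $\cH^{-1}(T)=\cH^1(Q)=0$, and the last assertion is the property in the claim for $Q[1]$.
\end{proof}

We can now describe the obstruction.

\begin{definition}\label{def:ladder}
    Let $S\subset X$ be a smooth connected projective surface; we regard sheaves on $S$ as sheaves on $X$.
    An \emph{ample ladder} on $S$ consists of line bundles $L_k$ on $S$ for $k\in\ZZ$, and coherent sheaves $M_{a,b}$ on $X$ for integers $a\leq b$, such that:
    \begin{enumerate}
        \item $M_{a,a}=0$ and $M_{k-1,k}=L_k$, and for $a\leq c\leq b$ there is an exact sequence
        \[
            0\to M_{a,c}\to M_{a,b}\to M_{c,b}\to0;
        \]
        \item at the generic point of $S$, the only submodules of the stalk of $M_{a,b}$ are the stalks of the $M_{a,c}$;
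        \item there are $r\geq1$ and a very ample divisor $H$ on $S$ with $L_{k+r}\simeq L_k(H)$ for all $k$.
    \end{enumerate}
\end{definition}

\begin{proposition}\label{prop:obstruction}
    Suppose that $S$ carries an ample ladder and that $\cO_S\in\cD$.
    Let $W\supset S$ be a closed subset of $X$ all of whose projective subvarieties have dimension at most two.
    Then no stability condition on $\cD$ satisfies both of the following:
    \begin{enumerate}
        \item $\Sigma(F)\subset W$ whenever $F$ is one of the $M_{a,b}$ or a coherent sheaf on $S$;
        \item $\cO_x$ is stable whenever $x\in W$ and $\cO_x\in\cD$.
    \end{enumerate}
\end{proposition}

\begin{proof}
    Assume that $\sigma$ satisfies both conditions.
    By Lemma~\ref{lem:phase}, after rotating and rescaling $\sigma$, we have $Z(\cO_x)=-1$ and $\cO_x\in\cP(1)$ for all $x\in S$.
    If $F$ is as in (1), then $S\cup\Sigma(F)$ is connected by Lemma~\ref{lem:connected}, so the same holds for all $x\in\Sigma(F)$.
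    Thus Lemma~\ref{lem:torsion} applies to every such $F$.

    We first estimate $z_k\coloneqq Z(L_k)$.
    Let $C\in|H|$ be a smooth curve and put $\omega=\Im Z(\cO_C)$.
    Every line bundle $P$ on $C$ lies in $\cA$ by Lemma~\ref{lem:torsion}, and $Z(P)=Z(\cO_C)-\deg P$.
    Hence $\omega\geq0$.
    If $\omega=0$, then $Z(P)$ would be a negative real number for every $P$, which fails for $\deg P\ll0$.
    So $\omega>0$.
    The sequence $0\to L_k\to L_{k+r}\to L_{k+r}|_C\to0$ gives $z_{k+r}-z_k=Z(\cO_C)-L_{k+r}\cdot H$, and $L_k\cdot H=kH^2/r+O(1)$.
    Therefore, as $|k|\to\infty$,
    \begin{equation}\label{eq:asymptotics}
        \Im z_k=\frac{\omega}{r}\,k+O(1), \qquad -\Re z_k=\frac{H^2}{2r^2}\,k^2+O(|k|), \qquad \|L_k\|=O(k^2),
    \end{equation}
    where the last estimate comes from Lemma~\ref{lem:mass}.
    Note also that $Z(M_{a,b})=\sum_{a<k\leq b}z_k$.

    \smallskip
    \noindent\textbf{Claim:} There is $a_0<0$ such that, for all $a\leq a_0$ and all $b>a$, the sheaf $M_{a,b}$ lies in $\cA$ or in $\cA[-1]$.
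    \smallskip

    For any $a<b$, let $T\subset M_{a,b}$ be the subsheaf given by Lemma~\ref{lem:torsion}.
    At the generic point of $S$ it agrees with some $M_{a,c}$.
    Neither $M_{a,b}/T$ nor $M_{c,b}$ has a nonzero subsheaf of dimension at most one, so $T=M_{a,c}$.
    That is,
    \[
        M_{a,c}\in\cA \qquad\text{and}\qquad M_{c,b}\in\cA[-1].
    \]
    The case $b=a+1$ shows that each $L_k$ lies in $\cA$ or in $\cA[-1]$.

    Suppose that $a<c<b$.
    There are nonzero maps $M_{a,c}\to L_c$ and $L_{c+1}\to M_{c,b}$.
    Since $\Hom(\cA,\cA[-1])=0$, we get $L_c\in\cA$ and $L_{c+1}\in\cA[-1]$, and hence $\Im z_c\geq0\geq\Im z_{c+1}$.
    By \eqref{eq:asymptotics}, this confines $c$ to a finite set independent of $a$ and $b$.
    For $c$ in this set and $a\ll0$, we have $\Im Z(M_{a,c})<0$, contradicting $M_{a,c}\in\cA$.
    So $c\in\{a,b\}$ for $a\ll0$, and the claim follows.

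    Now let $m$ be a positive integer, and choose $a\leq a_0$ with $\Im Z(M_{a,m})<0$.
    By the claim, $M_{a,m}\in\cA[-1]$.
    For $b\gg0$ we have $\Im Z(M_{a,b})>0$, and then $M_{a,b}\in\cA$.
    Hence there is $b>m$ with $M_{a,b-1}\in\cA[-1]$ and $M_{a,b}\in\cA$.
    By \eqref{eq:triangle} and \eqref{eq:ell},
    \[
        -\sum_{a<k\leq b}\Re z_k\leq\ell(M_{a,b})\leq\ell(M_{a,b-1})+\ell(L_b)\leq\|L_b\|.
    \]
    By \eqref{eq:asymptotics}, the numbers $-\Re z_k$ are positive with finitely many exceptions.
    So the left-hand side is at least $H^2b^3/(6r^2)-O(b^2)$, uniformly in $a$, while the right-hand side is $O(b^2)$.
    This is impossible for large $m$.
\end{proof}

We apply this first over a surface.

\begin{lemma}\label{lem:n=2}
    Let $L$ be a big line bundle on a smooth projective surface $S$, and let $X=\Tot(L)$.
    Then the zero section carries an ample ladder, and neither $\Db_S(X)$ nor $\Db_c(X)$ admits a geometric stability condition.
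\end{lemma}

\begin{proof}
    Recall that $\pi_*$ identifies coherent sheaves on $X$ with proper support with \emph{Higgs pairs} $(E,\vartheta)$, where $E\in\Coh(S)$ and $\vartheta\colon E\to E\otimes L$.
    The sheaves supported on the zero section correspond to nilpotent $\vartheta$.

    By Kodaira's lemma, $L^r\simeq\cO_S(H+D)$ for some $r\geq1$, with $H$ very ample and $D$ effective.
    Set
    \[
        L_k=L^k\bigl(-\lfloor k/r\rfloor D\bigr).
    \]
    Then $L_{k+r}\simeq L_k(H)$, and there are natural inclusions $L_k\subset L_{k-1}\otimes L$.
    Let $M_{a,b}$ be the Higgs pair on $\bigoplus_{a<k\leq b}L_k$ whose field is given by these inclusions for $k>a+1$ and vanishes on $L_{a+1}$.
    Its stalk at the generic point of $S$ is $\CC(S)[y]/(y^{b-a})$, where $y$ is a fiber coordinate, so Definition~\ref{def:ladder} is satisfied.
    The second assertion is Proposition~\ref{prop:obstruction} with $W=X$.
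\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Suppose that $\sigma$ is a stability condition on $\cD=\Db_Y(X)$ or $\Db_c(X)$, and let $\cO_x\in\cD$.
    The morphism defined by $|L|$ is finite, so the sections of $L$ vanishing at $\pi(x)$ have only finitely many common zeros.
    By Lemma~\ref{lem:support}(1), the projective set $\Sigma(\cO_x)$ lies in finitely many fibers of $\pi$, and is therefore finite.
    So $\cO_x$ is stable by Lemma~\ref{lem:connected}.

    By Bertini's theorem, $n-2$ general sections of $L$ cut out a smooth connected surface $S\subset Y$.
    Let $W=\pi^{-1}(S)=\Tot(L|_S)$.
    Its projective subvarieties are finite over $S$, so they have dimension at most two.
    Applying Lemma~\ref{lem:support}(1) to each of the $n-2$ sections, we get $\Sigma(F)\subset W$ for every coherent $\cO_W$-module $F$ in $\cD$.
    By Lemma~\ref{lem:n=2}, the surface $S$ carries an ample ladder of $\cO_W$-modules.
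    This contradicts Proposition~\ref{prop:obstruction}.
\end{proof}

\section*{Proofs of Theorems~\ref{thm:surface} and~\ref{thm:abelian}}

For the existence statement we need a Bogomolov inequality.
Ranks, Chern classes and slopes of a Higgs pair are those of the underlying sheaf, and $\mu_H$-semistability is tested on $\vartheta$-invariant subsheaves.
We write $\Delta=c_1^2-2\rk\cdot\ch_2$.
The proof below changes the polarization, as in Langer's proof of the Bogomolov inequality \cite{Lan04}.

\begin{lemma}\label{lem:bogomolov}
    Let $L$ be a line bundle on a smooth projective surface $Y$ which is not big, and let $H$ be an ample $\QQ$-divisor.
    Then every torsion-free $\mu_H$-semistable Higgs pair $(E,\vartheta)$ satisfies $\Delta(E)\geq0$.
\end{lemma}

\begin{proof}
    We use induction on $r=\rk E$, for all $H$ at once, and suppose that $\Delta(E)<0$.
    Write $\delta=c_1/\rk$.
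    If $E$ is filtered with torsion-free factors $E_i$ of ranks $r_i$, then
    \begin{equation}\label{eq:discriminant}
        \frac{\Delta(E)}{r}=\sum_i\frac{\Delta(E_i)}{r_i}-\frac1r\sum_{i<j}r_ir_j\bigl(\delta(E_i)-\delta(E_j)\bigr)^2.
    \end{equation}
    By \eqref{eq:discriminant}, the induction hypothesis and the Hodge index theorem, $(E,\vartheta)$ is not strictly semistable for any ample $\QQ$-divisor.

    It follows that $(E,\vartheta)$ is semistable for every ample $\QQ$-divisor $H'$.
    Indeed, for a saturated invariant subsheaf $0\neq F\subsetneq E$, put $u=(\delta(F)-\delta(E))\cdot H$ and $v=(\delta(F)-\delta(E))\cdot H'$.
    These numbers lie in a discrete subgroup of $\QQ$, with $u<0$ and $v$ bounded above.
    If $v>0$ for some $F$, then $-u/v$ attains a minimum $t$ on the set of such $F$, and $(E,\vartheta)$ is strictly semistable for $H+tH'$, which we have excluded.

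    Let $E_i$ be the $\mu_{H'}$-HN factors of the underlying sheaf $E$.
    No proper nonzero step $F$ of this filtration is invariant, so $\vartheta$ induces a nonzero map $F\to(E/F)\otimes L$.
    Therefore consecutive slopes differ by at most $L\cdot H'$, as in \cite{Nit91}.
    The usual Bogomolov inequality, the Hodge index theorem and \eqref{eq:discriminant} now give
    \[
        \Delta(E)\geq-r^4\varepsilon(H'), \qquad\text{where}\quad \varepsilon(H')=\frac{\max\{0,L\cdot H'\}^2}{(H')^2}.
    \]
    Since $L$ is not big, there is a nonzero nef real class $P$ with $L\cdot P\leq0$.
    For $t>0$ we have $(P+tH)^2\geq2t\,P\cdot H>0$ and $L\cdot(P+tH)\leq t\,L\cdot H$.
    So $\varepsilon(P+tH)\to0$ as $t\to0$.
    By continuity, $\varepsilon$ takes arbitrarily small values on ample $\QQ$-divisors, which contradicts $\Delta(E)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
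    (1) If $L$ is big, we apply Lemma~\ref{lem:n=2}.
    Otherwise, we use the tilting construction of \cite{Bri08,AB13}.
    Fix an ample divisor $H$.
    Among the Higgs pairs in $\cD$, let $\cT$ consist of those whose torsion-free part has all HN slopes positive, and $\cF$ of the torsion-free ones with all HN slopes nonpositive.
    This is a torsion pair.
    Set
    \[
        \cA=\langle\cF[1],\cT\rangle, \qquad Z=\rk-\ch_2+\sqrt{-1}\,H\cdot c_1.
    \]
    Then $\Im Z\geq0$ on $\cA$.
    If $E\in\cA$ has $\Im Z(E)=0$, then $\cH^0(E)$ has finite length, and $\cH^{-1}(E)$ is zero or semistable of slope zero.
    Lemma~\ref{lem:bogomolov} and the Hodge index theorem give $\ch_2(\cH^{-1}(E))\leq0$, so $Z(E)<0$ unless $E=0$.
    Thus $Z$ is a stability function on $\cA$, with values in the lattice $\frac12\ZZ+\sqrt{-1}\,\ZZ$.

    We check that $\cA$ is noetherian.
    Given subobjects $K_1\subset K_2\subset\dots\subset E$, the integers $\Im Z(K_j)$ and the quotient sheaves $\cH^0(E/K_j)$ are eventually constant.
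    After dividing by some $K_j$ and discarding finitely many terms, we may assume that $\Im Z(K_j)=0$, that $\cH^0(E/K_j)=\cH^0(E)$, and that $K\coloneqq\cH^{-1}(K_j)$ does not depend on $j$.
    We obtain exact sequences
    \[
        0\to\cH^{-1}(E)/K\to\cH^{-1}(E/K_j)\to\cH^0(K_j)\to0.
    \]
    The middle term is torsion-free on $Y$ and the last has finite length, so the middle term embeds in the double dual of the first.
    Hence the length of $\cH^0(K_j)$ is bounded, and so is $Z(K_j)$.
    Each strict inclusion decreases $Z(K_j)$ by at least $\frac12$, so the chain stabilizes.

    A stability function on a noetherian heart whose imaginary part has discrete image has the HN property \cite[Proposition~4.10]{MS17}.
    So $(\cA,Z)$ is a stability condition, and it satisfies the support property with respect to the lattice $Z(K_0(\cD))$.
    Finally, let $0\to K\to\cO_x\to Q\to0$ be exact in $\cA$.
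    Then $K$ is a sheaf with $\Im Z(K)=0$, so it has finite length.
    Its torsion-free subsheaf $\cH^{-1}(Q)$ vanishes, and $K$ is $0$ or $\cO_x$.
    Thus $\cO_x$ is stable of phase $1$.

    (2) Fix a stability condition, and let $\Sigma=\Sigma(\cO_x)$ with its reduced structure.
    Apply Lemma~\ref{lem:support}(1) to a nonzero section of $L$ vanishing at $\pi(x)$, or Lemma~\ref{lem:support}(3) to the composition of $\pi$ with the Albanese map of $Y$.
    In either case $\pi(\Sigma)\neq Y$, so $\dim\Sigma\leq1$.

    Suppose that $\Sigma$ contains an irreducible curve, with normalization $\nu\colon C\to\Sigma$.
    The map $\pi\circ\nu$ is nonconstant, so $C$ has positive genus.
    Choose an affine open subset of $X$ containing the generic points of $\Sigma$, and a second one containing the finitely many remaining points.
    On their union $U$, coherent cohomology vanishes in degree two.
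    Since the cokernel of $\cO_U\to\nu_*\cO_C$ has finite length, the map $\nu^*\colon H^1(U,\cO_U)\to H^1(C,\cO_C)\neq0$ is surjective.
    This contradicts Lemma~\ref{lem:support}(2).
    So $\Sigma$ is finite, and $\cO_x$ is stable by Lemma~\ref{lem:connected}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
    Suppose that $\Db_c(X)$ has a stability condition.
    If $X=B\setminus\{0\}$, then all skyscraper sheaves are stable by Lemmas~\ref{lem:support}(3) and~\ref{lem:connected}.
    Choose a smooth very ample surface $S\subset B$ not containing $0$.
    The sheaves $M_{a,b}=\cO_X(bS)/\cO_X(aS)$ form an ample ladder, and Proposition~\ref{prop:obstruction} with $W=X$ gives a contradiction.

    Now let $X=\Tot(\Omega_Y)$, where $Y$ is the blow-up of $B$ at $0$.
    Let $S\simeq\PP^2$ be the exceptional divisor and $W=\pi^{-1}(S)$.
    The projective subvarieties of $W$ are finite over $S$.
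    The total space of the conormal bundle $\cO_{\PP^2}(1)$ of $S$ is a closed subvariety of $W$, so Lemma~\ref{lem:n=2} provides an ample ladder of $\cO_W$-modules.
    As $W$ is the fiber of $X\to B$ over $0$, Lemma~\ref{lem:support}(3) gives condition (1) of Proposition~\ref{prop:obstruction}.

    Let $x\in W$.
    The point $\pi(x)\in S$ is a line in $T_0B$, and the $1$-forms on $B$ that annihilate this line pull back to sections of $\Omega_Y$ whose only common zero is $\pi(x)$.
    By Lemmas~\ref{lem:support}(1) and~\ref{lem:connected}, the sheaf $\cO_x$ is stable.
    So condition (2) of Proposition~\ref{prop:obstruction} holds as well, a contradiction.
\end{proof}

\bigskip

\end{document}
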